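# A short proof of the Mazur–Rubin theorem on Stark and Kolyvagin systems, for every prime

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mazur and Rubin proved that, in any positive core rank, Stark systems and stub Kolyvagin systems form isomorphic free modules of rank one which determine the dual Selmer group. We give a self-contained proof in which the hard step, rigidity, is a single minimal-counterexample argument over the residue field. The proof also removes their hypothesis (H.4), so it covers residually self-dual representations at $p=2$ and $p=3$.

## 1. Introduction

**Previous work.** The theorem in question is the combination of Theorems 6.10, 7.4, 8.6, 8.9, 11.7, 11.8, 12.4 and 13.4 of [MR2]. Its hard part is *rigidity*: a stub Kolyvagin system which vanishes at one core vertex is zero. Mazur and Rubin prove this in five stages.

1. Join core vertices $n$ and $n\ell$ by a path.
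2. Join any core vertex to one with the least possible number of primes.
3. Join two such minimal vertices by exchanging primes.
4. Pass from core rank one to higher core rank by induction.
5. Reach the non-core vertices by another induction.

Stages 1–3 are in [MR1, §4.3], and stages 4–5 are in [MR2, §14]. The argument needs a prime at which four given cohomology classes are nonzero. This is the reason for hypothesis (H.4): either $p>3$, or the residual representation is not isomorphic to its Cartier dual.

Burns–Sano [BS] and Sakamoto [S1] streamlined the algebra of Stark systems with exterior biduals and extended it to Gorenstein rings. Burns, Sakamoto and Sano [BSS, Theorem 5.2] did the same for Kolyvagin systems when $p>3$, again by proving that the graph of core vertices is connected. Sakamoto [S2, Appendix], [S3] refined that argument to handle certain self-dual settings at $p=3$. Angurel's recent version over the Iwasawa algebra [A] assumes $p\ge5$.

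**What is new.** Proposition 5 replaces all five stages by one step, which brings an *arbitrary* vertex and a core vertex closer together. It needs no minimal core vertices, no induction on the core rank, and no hubs or monodromy.

The step involves only three classes, and a local condition forces one of them out of the span of the other two. Three independent classes can be detected simultaneously for every $p$ (Lemma 4). So we obtain the full theorem **without (H.4)**.

The device of adding an auxiliary prime to two vertices comes from [MR1, §4.3]. The routine parts (Lemmas 1–3, Steps 1, 2 and 4 of §5, and §6) follow ideas of [MR1, MR2] and are proved here. Besides basic Galois cohomology and class field theory, we quote only Chebotarev's theorem, the local computation (2.1), and the Greenberg–Wiles formula (3.1).

## 2. Definitions and statement

### Hypotheses

Let $K$ be a number field. Let $R$ be a principal artinian local ring or a complete discrete valuation ring, with maximal ideal $(\pi)$ and finite residue field $\Bbbk$ of characteristic $p$. Write $\operatorname{len}$ for length, and put $k=\operatorname{len}R\le\infty$ and $\pi^\infty=0$.

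Let $T$ be a free $R$-module of finite rank with a continuous, finitely ramified action of $G_K$. Put
$$T_i=T/\pi^iT,\qquad \bar T=T_1,\qquad T^*=\operatorname{Hom}(T,\mu_{p^\infty}).$$

Fix a Selmer structure $\mathcal F$. This is a choice of submodules $H^1_{\mathcal F}(K_w,T)\subset H^1(K_w,T)$, equal to the unramified ones outside a finite set $\Sigma$ containing the archimedean, $p$-adic and ramified places. Quotients of $T$ receive the image conditions. Cartier duals receive the orthogonal conditions $\mathcal F^*$. Fix also a set $\mathcal P$ of primes outside $\Sigma$.

For a principal prime $q\notin\Sigma$, consider the completion at $q$ of the $p$-part of the ray class field modulo $q$. It is totally ramified over $K_q$, and its Galois group $G_q$ is the $p$-part of $(\mathcal O_K/q)^\times/\operatorname{im}\mathcal O_K^\times$. Let $I_q$ be the smallest ideal $I$ containing $|G_q|$ such that $T/((\mathrm{Fr}_q-1)T+IT)\cong R/I$. For nonprincipal $q$ put $I_q=R$. Set $\mathcal P_i=\{q\in\mathcal P: I_q\subset(\pi^i)\}$.

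Let $M$ be the characteristic of $R$ if $k<\infty$, and let $M=p^\infty$ otherwise. Let $\mathcal H_M$ be the Hilbert class field of $K$ with $\mu_M$ and $(\mathcal O_K^\times)^{1/M}$ adjoined. We assume the following.

* **(I)** $\bar T$ is irreducible, and $\bar T^{G_K}=(\bar T^*)^{G_K}=0$.
* **(II)** There are a Galois extension $F/K$ containing $\mathcal H_M(T)$, a finite Galois subextension $L/K$, and an element $\tau\in G_{\mathcal H_M}$ such that:
  * $H^1(F/K,\bar T)=H^1(F/K,\bar T^*)=0$;
  * $T/(\tau-1)T\cong R$;
  * $\mathcal P$ contains almost all primes whose Frobenius in $L/K$ is conjugate to $\tau$.
* **(III)** $\mathcal F$ is cartesian: for finite $i+j\le k$, each local condition on $T_i$ is the preimage of that on $T_{i+j}$ under $\pi^j:T_i\hookrightarrow T_{i+j}$. The core rank
$$r=\dim H^1_{\mathcal F}(K,\bar T)-\dim H^1_{\mathcal F^*}(K,\bar T^*)$$
is positive.
* **(IV)** If $k<\infty$, then $I_q=0$ for all $q\in\mathcal P$.

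These follow from (H.1)–(H.3) and (H.5)–(H.7) of [MR2], with $F=\mathcal H_M(T)$. Lemma 2 shows that $r$ is the core rank defined there.

### Modified Selmer structures

Let $q\in\mathcal P$ and $I\supset I_q$. The standard local computation [MR1, §1.2] says that $H^1(K_q,T/IT)$ is the direct sum of its finite part $H^1_{\rm f}$ and its transverse part $H^1_{\rm tr}$. Both are free of rank one over $R/I$, the finite–singular map $H^1_{\rm f}\to H^1_{\rm tr}\otimes G_q$ is an isomorphism, and all of this commutes with passing to quotients of $R/I$.

Fixing generators of $G_q$ and $H^1_{\rm tr}(K_q,T/I_qT)$ therefore gives coordinates, compatible with reduction:
$$(u_q,v_q):H^1(K_q,T/IT)\xrightarrow{\ \sim\ }(R/I)^2,\qquad H^1_{\rm f}=\ker v_q,\quad H^1_{\rm tr}=\ker u_q. \tag{2.1}$$
Here $u_q$ is the coordinate of the finite–singular image of the finite component. We also apply $u_q,v_q$ to a global class $x$ through its localization $x_q$.

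A *modification* $\mathcal G$ of $\mathcal F$ replaces the finite condition at finitely many $q\in\mathcal P$ by the transverse condition, the *strict* condition $0$, or the *relaxed* condition $H^1$. Put
$$H(\mathcal G)=H^1_{\mathcal G}(K,T),\qquad D(\mathcal G)=H^1_{\mathcal G^*}(K,T^*),$$
$$\chi(\mathcal G)=r+\#\{\text{relaxed primes}\}-\#\{\text{strict primes}\}.$$
If $\mathcal G$ is finite or transverse at $q$, let $\mathcal G+q$ have the other of these two conditions at $q$, and let $\mathcal G_q$ be strict at $q$.

A *vertex* is a finite subset $n\subset\mathcal P$. We write $n+n'$ for the **symmetric difference**, and $n+q$ for $n+\{q\}$. Let $\mathcal F(n)$ be transverse, and $\mathcal F^n$ relaxed, at the primes of $n$. Abbreviate
$$H(n)=H(\mathcal F(n)),\quad D(n)=D(\mathcal F(n)),\quad \lambda(n)=\operatorname{len}D(n),\quad \mu(n)=\operatorname{len}D(\mathcal F^n).$$
The vertex $n$ is *core* if $D(n)=0$.

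When $k=\infty$, objects indexed by $n$ are formed with $T/I_nT$ over $R/I_n$, where $I_n=\sum_{q\in n}I_q$. Relations between vertices $n\subset n'$ are then imposed after reduction to $T/I_{n'}T$. This convention matters only in §6.

### Contraction

**Lemma 1.** Let $V$ be a finitely generated $R$-module.

(a) For $\psi:V\to R$ with kernel $V'$, there is a unique map $\hat\psi:\bigwedge^{t+1}V\to\bigwedge^tV'$ such that $\hat\psi(x\wedge\omega)=\psi(x)\omega$ for $x\in V$ and $\omega\in\bigwedge^tV'$.

(b) Let $(\psi_1,\dots,\psi_s):V\to R^s$ have kernel $V'$ and cokernel of length $c$. Then $\hat\psi_s\cdots\hat\psi_1:\bigwedge^{s+t}V\to\bigwedge^tV'$ changes sign when two $\psi_i$ are exchanged, and its image is $\pi^c\bigwedge^tV'$.

*Proof.* The module $V/V'\subset R^s$ is generated by $s$ elements. So $\bigwedge^{s+t}V$ is spanned by the elements $x_1\wedge\dots\wedge x_s\wedge\omega$ with $\omega\in\bigwedge^tV'$. For $s=1$ this gives uniqueness in (a).

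For existence, choose $z$ such that $b=\psi(z)$ generates $\psi(V)$. The surjection $\tilde V=R\oplus V'\to V$, $(a,x)\mapsto az+x$, has kernel $J=\{(a,-az):ab=0\}$, which is killed by $b$. The usual interior product $d$ with $\psi$ on $\bigwedge\tilde V$ takes values in $b\bigwedge V'$. Hence $d(j\wedge\eta)=-j\wedge d\eta=0$ for $j\in J$, and $d$ descends to $\bigwedge V$ as required.

For (b), we claim that
$$\hat\psi_s\cdots\hat\psi_1(x_1\wedge\dots\wedge x_s\wedge\omega)=\det(\psi_i(x_j))\,\omega.$$
One of the $\psi_1(x_j)$ divides the others, so elementary operations on the $x_j$ reduce to the case $\psi_1(x_j)=0$ for $j>1$. The claim then follows from (a) by induction, and it gives the sign rule. By Smith normal form, these determinants generate $(\pi^c)$. ∎

By its defining formula, $\hat\psi$ commutes with reduction of coefficients. It is the map of [MR2, Proposition A.1]. The construction there uses a splitting $V=Rz\oplus V_0$ with $V_0\subset\ker\psi$. We avoid this because it can fail, for instance for $R=\mathbf Z/p^3$, $V=R\oplus R/p$ and $\psi(a,b)=pa+p^2b$.

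### Systems

Let $R^n$ be the free module on the set $n$, and put
$$X_n=\textstyle\bigwedge^rH(n),\qquad Y_n=\bigwedge^{r+|n|}H(\mathcal F^n)\otimes\bigwedge^{|n|}R^n.$$
For $q\notin n$, map $Y_{n+q}\to Y_n$ by $a\otimes(\omega\wedge q)\mapsto\hat v_q a\otimes\omega$. By Lemma 1(b), these maps compose to well-defined maps $\Psi_{N,n}:Y_N\to Y_n$ for $n\subset N$. The module of *Stark systems* is $\mathbf{SS}=\varprojlim Y_n$.

A *Kolyvagin system* is a family $\kappa_n\in X_n$ such that, for $q\notin n$,
$$\hat u_q\kappa_n=\hat v_q\kappa_{n+q}\quad\text{in }\textstyle\bigwedge^{r-1}H(\mathcal F(n)_q). \tag{2.2}$$
It is *stub* if $\kappa_n\in\pi^{\lambda(n)}X_n$ for all $n$. The stub systems form the module $\mathbf{KS}'$.

Define $\Pi_n:Y_n\to X_n$ by
$$\Pi_n(a\otimes q_1\wedge\dots\wedge q_t)=\hat u_{q_1}\cdots\hat u_{q_t}a.$$
For $\epsilon\in\mathbf{SS}$ put $\Pi(\epsilon)_n=(-1)^{|n|}\Pi_n\epsilon_n$. This is a Kolyvagin system, because Lemma 1(b) gives
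$$\hat v_q\hat u_{q_1}\cdots\hat u_{q_t}\hat u_q=-\hat u_q\hat u_{q_1}\cdots\hat u_{q_t}\hat v_q.$$

For a system $\xi$ of either kind, let $\varphi_\xi(n)$ be the supremum of the $j$ such that $\pi^j$ divides $\xi_n$ in $Y_n$ or $X_n$, respectively. Put $\partial_\xi(t)=\min_{|n|=t}\varphi_\xi(n)$. Write $[a]_k=a$ if $a<k$, and $[a]_k=\infty$ otherwise.

**Theorem.** Assume (I)–(IV), with $p$ arbitrary.

1. The modules $\mathbf{SS}$ and $\mathbf{KS}'$ are free of rank one, and $\Pi$ is an isomorphism between them.
2. If $k<\infty$, their images in $Y_n$ and $X_n$ are $\pi^{\mu(n)}Y_n$ and $\pi^{\lambda(n)}X_n$. If $k=\infty$, each module is the inverse limit of its analogues for $(T_i,\mathcal P_i)$, and surjects onto each of them.
3. Write the Pontryagin dual of $H^1_{\mathcal F^*}(K,T^*)$ as $\bigoplus_{j\ge1}R/\pi^{e_j}$, with $k\ge e_1\ge e_2\ge\cdots\ge0$. If $\xi$ generates $\pi^s\mathbf{SS}$ or $\pi^s\mathbf{KS}'$, then for all $t\ge0$,
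$$\partial_\xi(t)=\Big[s+\sum_{j>t}e_j\Big]_k.$$

Part 3 contains the structure theorems of [MR2]. Put $D=H^1_{\mathcal F^*}(K,T^*)$. If $\xi_\emptyset\ne0$, then
$$D\cong\bigoplus_{t\ge0}R/\pi^{\partial_\xi(t)-\partial_\xi(t+1)},$$
and $\operatorname{len}D\le\partial_\xi(0)$, with equality exactly when $\xi$ is a generator. If $k=\infty$ and $\xi\ne0$, the least $t$ with $\partial_\xi(t)<\infty$ is the corank of $D$. From that point on, the successive differences of $\partial_\xi$ are the elementary divisors of $D/D_{\rm div}$, and $\lim_t\partial_\xi(t)=s$.

## 3. Counting classes and choosing primes

**In §§3–5 we assume $k<\infty$.** The Greenberg–Wiles formula [NSW, (8.7.9)] states that, for a finite $R[G_K]$-module $B$ with Selmer structure $\mathcal G$,
$$\begin{aligned}\operatorname{len}H^1_{\mathcal G}(K,B)-\operatorname{len}H^1_{\mathcal G^*}(K,B^*)={}&\operatorname{len}H^0(K,B)-\operatorname{len}H^0(K,B^*)\\&+\sum_w\big(\operatorname{len}H^1_{\mathcal G}(K_w,B)-\operatorname{len}H^0(K_w,B)\big).\end{aligned}\tag{3.1}$$

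**Lemma 2.** For every modification $\mathcal G$ and $1\le i\le k$,
$$H^1_{\mathcal G}(K,T_i)=H(\mathcal G)[\pi^i],\qquad H^1_{\mathcal G^*}(K,T_i^*)=D(\mathcal G)[\pi^i],\tag{3.2}$$
$$\operatorname{len}H(\mathcal G)[\pi^i]-\operatorname{len}D(\mathcal G)[\pi^i]=i\,\chi(\mathcal G).\tag{3.3}$$
Consequently $H(\mathcal G)\cong R^{\chi(\mathcal G)}\oplus D(\mathcal G)$ if $\chi(\mathcal G)\ge0$.

*Proof.* By (2.1), $\mathcal G$ is again cartesian. Let $\Gamma$ be the Galois group of the maximal extension of $K$ unramified outside $\Sigma$ and the modified primes.

By (I), no $T_j$ has nonzero invariants. So $H^1(\Gamma,T_i)$ injects into $H^1(\Gamma,T)$, and its image is the kernel of
$$H^1(\Gamma,T)\to H^1(\Gamma,T_{k-i})\hookrightarrow H^1(\Gamma,T).$$
This composite is multiplication by $\pi^i$. The same argument applies to $T_i^*=T^*[\pi^i]$. The local conditions on $T_i$ and $T_i^*$ are the preimages of those on $T$ and $T^*$, by the cartesian property and by orthogonality respectively. This proves (3.2).

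At each place the cartesian property gives an exact sequence
$$0\to H^0(T_i)\to H^0(T_{i+j})\to H^0(T_j)\to H^1_{\mathcal G}(T_i)\to H^1_{\mathcal G}(T_{i+j})\to H^1_{\mathcal G}(T_j)\to0.$$
Hence the right side of (3.1) for $B=T_i$ is $i$ times its value for $\bar T$. That value is $r$ for $\mathcal F$, and so is $\chi(\mathcal G)$ for $\mathcal G$ by (2.1). This proves (3.3).

Finally, a finite $R$-module is determined by the lengths of its $\pi^i$-torsion submodules. ∎

The identifications (3.2) preserve nonvanishing at any $q\in\mathcal P$. Indeed, $H^1(K_q,T_i)\to H^1(K_q,T)$ is injective by (2.1), and $H^1(K_q,T_i^*)\to H^1(K_q,T^*)$ is dual to a surjection. Also, by (3.2), $T$ and $\bar T$ have the same core vertices.

**Lemma 3.** Suppose the condition $\Lambda$ of $\mathcal G$ at $q\in\mathcal P$ is finite or transverse. Then localization $H(\mathcal G)\to\Lambda$ is onto if and only if $D(\mathcal G_q)=D(\mathcal G)$. In that case
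$$D(\mathcal G+q)=\{y\in D(\mathcal G):y_q=0\}.$$

*Proof.* The kernel of localization is $H(\mathcal G_q)$. By (3.3), its cokernel has the same length as $D(\mathcal G_q)/D(\mathcal G)$.

If this is zero, then $D(\mathcal G+q)\subset D(\mathcal G_q)=D(\mathcal G)$. A class in $D(\mathcal G)$ lies in $D(\mathcal G+q)$ exactly when it is orthogonal at $q$ to both $H^1_{\rm f}$ and $H^1_{\rm tr}$, that is, when it vanishes at $q$. ∎

If $\bar T\cong\bar T^*$, identify the two and put $Z=\bar T$. Otherwise put $Z=\bar T\oplus\bar T^*$. In both cases we regard $H^1(K,\bar T)$ and $H^1(K,\bar T^*)$ as subspaces of $H^1(K,Z)$.

**Lemma 4.** Let $c_1,\dots,c_s\in H^1(K,Z)$ be linearly independent over $\Bbbk$, with $s\le3$. Then all the $c_i$ have nonzero localization at $q$ for infinitely many $q\in\mathcal P$.

*Proof.* The element $\tau$ fixes $\mu_p$ and has eigenvalue $1$ on $\bar T$, hence also on $\bar T^*$. Choose a $\tau$-invariant functional $\theta:Z\to\Bbbk$ which is nonzero on each simple summand. Since $Z$ is multiplicity free, $\ker\theta$ contains no nonzero $\Bbbk[G_K]$-submodule.

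Represent the $c_i$ by cocycles, and put $f=(\theta c_1,\dots,\theta c_s):G_K\to\Bbbk^s$. Then $U=f(G_F)$ is an additive subgroup, and $f(\tau G_F)=f(\tau)+U$.

The group $U$ spans $\Bbbk^s$. Otherwise some nontrivial combination $c$ of the $c_i$ has $c(G_F)\subset\ker\theta$. The span of $c(G_F)$ is $G_K$-stable, hence zero. So $c$ comes from $H^1(F/K,Z)=0$, contrary to independence. In particular $|U|\ge2^s$.

We show by induction on $s$ that some point of $f(\tau)+U$ has no zero coordinate. The case $s=0$ is trivial. Suppose the assertion fails for $s$. We count as in the Neumann–Tomkinson bound for coverings by cosets [T].

For $J\subset\{1,\dots,s\}$, let $U_J\subset U$ be the subgroup of vectors supported on $J$. If $J\ne\emptyset$, the induction hypothesis gives $z\in f(\tau)+U$ whose coordinates outside $J$ are nonzero. Every point of $z+U_J$ then has a zero coordinate $j\in J$. For fixed $j$, such points form a coset of $U_{J\setminus j}$, if there are any. Thus
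$$|U_J|\le\sum_{j\in J}|U_{J\setminus j}|.$$
As $|U_\emptyset|=1$, we get $|U|\le s!$. This is a contradiction, since $s!<2^s$ for $1\le s\le3$.

So some $\sigma\in\tau G_F$ has $\theta c_i(\sigma)\ne0$ for all $i$. Take a finite Galois extension of $K$ containing $L$ through which the action on $Z$ and the cocycles factor. By Chebotarev's theorem, infinitely many primes have $\sigma$ as a Frobenius there. Almost all of them lie in $\mathcal P$, by (II). No $c_i$ is locally a coboundary at such a prime, because $\theta$ kills $(\sigma-1)Z$. ∎

The conclusion also holds for any two nonzero classes, since they are proportional or independent.

## 4. Rigidity

In the application, $S$ will be the support of a Kolyvagin system.

**Proposition 5.** Suppose $R=\Bbbk$. Let $S$ be a nonempty set of vertices. Suppose that each $n\in S$ has a subspace $W_n\subset H(n)$ of dimension $r$ such that, for all $q\in\mathcal P$,
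$$\operatorname{loc}_qW_n\ne0\ \Longrightarrow\ n+q\in S.\tag{4.1}$$
Then $S$ contains every core vertex.

*Proof.* Call a vertex *bad* if it is core and not in $S$. First we note:
$$\text{if $m$ is bad and $D(\mathcal F(m)_q)=0$, then $m+q$ is bad.}\tag{4.2}$$
Indeed, $\mathcal F(m+q)_q=\mathcal F(m)_q$. So $m+q$ is core, and $\operatorname{loc}_qH(m+q)\ne0$ by Lemma 3. If $m+q$ were in $S$, then $W_{m+q}=H(m+q)$ by dimension, and (4.1) would put $m$ in $S$.

Suppose bad vertices exist. Choose $n\in S$ and a bad $m$ with $|n+m|$ minimal, and pick $\ell\in n+m$. Put $\mathcal G=\mathcal F(m)_\ell$. By minimality, (4.1) and (4.2) give
$$\operatorname{loc}_\ell W_n=0,\qquad D(\mathcal G)\ne0.$$
By Lemma 3, $\operatorname{loc}_\ell H(m)=0$. So $H(\mathcal G)=H(m)$ has dimension $r$, and by (3.3) $D(\mathcal G)$ is a line $\Bbbk y$. We have $y_\ell\ne0$, since otherwise $y\in D(m)=0$.

Choose nonzero $x\in H(m)$ and $x'\in W_n$. **Both vanish at $\ell$ and $y$ does not, so $y$ is not in their span.** Apply Lemma 4 to $x,x',y$, omitting $x'$ if it is proportional to $x$. We obtain $q\notin m\cup n$ with $x_q$, $x'_q$ and $y_q$ all nonzero. Now:

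* Since $x'_q\ne0$, we have $n+q\in S$.
* Since $x_q\ne0$, Lemma 3 gives $D(\mathcal F(m)_q)=0$. So $m+q$ is bad, by (4.2).
* Since $x\in H(\mathcal G)$ and $x_q,y_q\ne0$, Lemma 3 gives $D(\mathcal G+q)=0$. But $\mathcal G+q=\mathcal F(m+q)_\ell$. So $m+q+\ell$ is bad, by (4.2).

The symmetric difference of $n+q$ and $m+q+\ell$ is $(n+m)\setminus\{\ell\}$. This contradicts minimality. ∎

## 5. Proof of the theorem for artinian $R$

Suppose $\chi=\chi(\mathcal G)\ge1$, and let $d=\operatorname{len}D(\mathcal G)$. By Lemma 2, $H(\mathcal G)=E\oplus B$ with $E$ free of rank $\chi$ and $\pi^dB=0$. So $\bigwedge^\chi E\cong R$ is a direct summand of $\bigwedge^\chi H(\mathcal G)$, and
$$\pi^d\textstyle\bigwedge^\chi H(\mathcal G)=\pi^d\bigwedge^\chi E.\tag{5.1}$$

**Step 1: shrinking the dual Selmer group.** We prove that
$$\min_{|n|=t}\lambda(n)=\min_{|n|=t}\mu(n)=\sum_{j>t}e_j.\tag{5.2}$$
In particular, core vertices exist.

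Let $|n|=t$. The module $D(\mathcal F^n)$ lies in $D(n)$, and it is the kernel of localization
$$D(\emptyset)\to\bigoplus_{q\in n}H^1_{\rm f}(K_q,T)^\perp\cong R^t.$$
The image is a quotient of $D(\emptyset)$ generated by $t$ elements, so its length is at most $e_1+\dots+e_t$. Hence $\lambda(n)\ge\mu(n)\ge\sum_{j>t}e_j$.

Conversely, given $n$, let $C$ be a cyclic submodule of $D(n)$ of maximal length. By Lemma 4, choose $q\notin n$ such that localization at $q$ is nonzero on $\pi^{k-1}H(n)$ and, if $C\neq0$, on $C[\pi]$. Then $H(n)\to H^1_{\rm f}(K_q,T)$ is onto. By Lemma 3, $D(n+q)$ is the kernel of $\operatorname{loc}_q$ on $D(n)$.

This last map is injective on $C$, and its image is cyclic of length at most $\operatorname{len}C$. Therefore $D(n)=C\oplus D(n+q)$. Starting from $\emptyset$ and repeating $t$ times proves (5.2).

**Step 2: Stark systems.** Fix a core vertex $m$. For $N\supset m$ we have $D(\mathcal F^N)\subset D(m)=0$. So $H(\mathcal F^N)$ is free of rank $r+|N|$, and $Y_N\cong R$.

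Let $n\subset N$, and let $\mathcal G$ be $\mathcal F^n$ or $\mathcal F(n)$. The map $\Psi_{N,n}$, respectively $\Pi_n\Psi_{N,n}$, is contraction by $h=r+|N|-\chi(\mathcal G)$ functionals with common kernel $H(\mathcal G)$. The resulting map $H(\mathcal F^N)\to R^h$ has cokernel of length
$$\operatorname{len}H(\mathcal G)-k\chi(\mathcal G)=\operatorname{len}D(\mathcal G).$$
By Lemma 1(b),
$$\Psi_{N,n}(Y_N)=\pi^{\mu(n)}Y_n,\qquad \Pi_n\Psi_{N,n}(Y_N)=\pi^{\lambda(n)}X_n.\tag{5.3}$$

The vertices containing $m$ are cofinal, and by (5.3) the transition maps between them are isomorphisms. Thus $\mathbf{SS}\cong Y_N\cong R$. If $\epsilon$ is a generator, (5.3) says that $\epsilon_n$ generates $\pi^{\mu(n)}Y_n$ and $\Pi(\epsilon)_n$ generates $\pi^{\lambda(n)}X_n$, for every $n$. In particular $\Pi(\epsilon)$ is stub.

**Step 3: Kolyvagin systems.** By Step 2, the composite
$$\mathbf{SS}\xrightarrow{\ \Pi\ }\mathbf{KS}'\longrightarrow X_m\cong R$$
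is an isomorphism. So parts 1 and 2 follow once the second map is shown to be injective.

Let $0\ne\kappa\in\mathbf{KS}'$, and put $S=\{n:\kappa_n\ne0\}$. For $n\in S$, (5.1) gives a free summand $E\subset H(n)$ of rank $r$ with $\kappa_n\in\bigwedge^rE$. Put $W_n=E[\pi]$.

Suppose $\operatorname{loc}_qW_n\ne0$. Let $\psi=u_q$ if $q\notin n$, and $\psi=v_q$ if $q\in n$. Then $\psi(E)=R$, so $E$ has a basis $b_1,\dots,b_r$ with $\psi(b_1)=1$ and $\psi(b_i)=0$ for $i>1$. Write $\kappa_n=a\,b_1\wedge\dots\wedge b_r$ with $a\ne0$. Then
$$\hat\psi\kappa_n=a\,b_2\wedge\dots\wedge b_r,$$
which is nonzero because its projection to $\bigwedge^{r-1}E$ is nonzero. By (2.2), $n+q\in S$.

By (3.2), Proposition 5 applies to $\bar T$, $S$ and the $W_n$. It gives $\kappa_m\ne0$, as required.

**Step 4: the structure formula.** Let $\xi$ generate $\pi^s\mathbf{SS}$ or $\pi^s\mathbf{KS}'$. By part 2 and (5.1), $\varphi_\xi(n)$ equals $[s+\mu(n)]_k$ or $[s+\lambda(n)]_k$, respectively. Now (5.2) gives part 3. ∎

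## 6. Discrete valuation rings

Let $k=\infty$.

**Finite levels.** For $j\ge i$, the data $(T_i,\mathcal F,\mathcal P_j)$ satisfy (I)–(IV) with the same $F$, $\tau$ and $r$. Only the condition on primes in (II) needs checking.

Let $M'$ be the characteristic of $R/\pi^j$, and replace $L$ by $L\,\mathcal H_{M'}(T_j)$. A prime $q\notin\Sigma$ with Frobenius $\tau$ in this field is principal and has norm $1$ modulo $M'$. Every global unit is an $M'$-th power modulo $q$. So $M'$ divides $|G_q|$. Also $T_j/(\mathrm{Fr}_q-1)T_j\cong R/\pi^j$. Hence $I_q\subset(\pi^j)$.

By passage to the direct limit, the second identity of (3.2) also holds for $T$. In particular the $e_j$ are defined, and the corresponding invariants of $T_i$ are $\min(e_j,i)$.

**Systems are limits.** Let $\mathcal G$ modify $\mathcal F$ only at primes with $I_q=0$. (In characteristic zero this means $\mathcal G=\mathcal F$.) The finitely generated module $H=H^1_{\mathcal G}(K,T)$ is the inverse limit of the finite modules $H_i=H^1_{\mathcal G}(K,T_i)$.

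The kernels of $H\to H_i$ contain $\pi^iH$ and intersect in zero. By compactness they define the $\pi$-adic topology. Also, $H_j$ and $H$ have the same image in $H_i$ for large $j$. Thus $(H_i)$ and $(H/\pi^iH)$ are isomorphic as pro-modules, and
$$\textstyle\bigwedge^tH=\varprojlim_i\bigwedge^tH_i.\tag{6.1}$$

So a component $\xi_n$ is the same thing as a compatible family of reductions $\xi_n^{(i)}$, indexed by the $i$ with $n\subset\mathcal P_i$. This is trivial if $I_n\ne0$, and follows from (6.1) if $I_n=0$. The defining relations can be checked on reductions for the same reason.

A system for $(T,\mathcal P)$ is therefore the same as a family of systems $\xi^{(i)}$ for $(T_i,\mathcal P_i)$ such that $\xi^{(i+1)}$ and $\xi^{(i)}$ induce the same system for $(T_i,\mathcal P_{i+1})$. Moreover
$$\varphi_\xi(n)=\min_{i:\ n\subset\mathcal P_i}\varphi_{\xi^{(i)}}(n),\tag{6.2}$$
where $\min\emptyset=\infty$. For $I_n=0$ this uses the fact that an inverse limit of nonempty finite sets is nonempty.

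As $i$ grows, $\varphi_{\xi^{(i)}}(n)$ decreases to $\varphi_\xi(n)$, while $\operatorname{len}D(n)[\pi^i]$ increases to $\lambda(n)$. Hence a Kolyvagin system is stub exactly when all its reductions are stub.

**Parts 1 and 2.** Consider the maps
$$\mathbf{SS}(T_{i+1},\mathcal P_{i+1})\longrightarrow\mathbf{SS}(T_i,\mathcal P_{i+1})\longleftarrow\mathbf{SS}(T_i,\mathcal P_i).$$
Evaluation at a core vertex $N\subset\mathcal P_{i+1}$ identifies each module with its $Y_N$. So the right arrow is bijective.

By Lemma 2, $H^1_{\mathcal F^N}(K,T_{i+1})$ is free over $R/\pi^{i+1}$. Under (3.2), reduction to $T_i$ becomes multiplication by $\pi$, which maps this module onto its $\pi^i$-torsion. So the left arrow is surjective.

Thus $\mathbf{SS}$ is an inverse limit of free rank-one $R/\pi^i$-modules under surjections. It is therefore free of rank one and surjects onto each of them. The map $\Pi$ commutes with both arrows and is an isomorphism at every finite level. This gives the same statements for $\mathbf{KS}'$, and shows that $\Pi:\mathbf{SS}\to\mathbf{KS}'$ is an isomorphism.

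**Part 3.** By the surjectivity just proved, $\xi^{(i)}$ generates $\pi^s$ times its module of systems. By (6.2) and the artinian case,
$$\partial_\xi(t)=\min_i\Big[s+\sum_{j>t}\min(e_j,i)\Big]_i=s+\sum_{j>t}e_j.$$
This completes the proof of the theorem. ∎

## 7. Two further consequences

Proposition 5 also gives the following results of Mazur and Rubin, now without (H.4). Let $k<\infty$.

**The core graph is connected** ([MR1, Theorem 4.3.12], [MR2, Theorem 14.4]). Join $n$ to $n+q$ when $D(\mathcal F(n)_q)=0$. Both ends of such an edge are core, and both maps in (2.2) are isomorphisms by Lemmas 1–3. Let $S$ be the component of a core vertex, and put $W_n=H(n)[\pi]$. Lemma 3 gives (4.1), so $S$ contains every core vertex.

**If $r=1$, every Kolyvagin system is stub** (see [MR1, Theorem 4.4.1]). After subtracting a stub system, we may assume that $\kappa$ vanishes at a core vertex. By (2.2), the support of $\kappa$ satisfies (4.1) with $W_n=(R\kappa_n)[\pi]$. Hence the support is empty.
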